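\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Cay}{\mathrm{Cay}}

\begin{document}

\title{Regular Spanning Trees, Hamiltonian Paths, and the Cheeger Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seward proved that a finitely generated non-amenable group has, for each $k\geq 3$, some Cayley graph with a $k$--regular spanning tree, and hence carries transitive translation-like actions of free groups. We study when such a tree can be found without changing the generating set. Let $\Gamma$ be any Cayley graph of a one-ended group and let $h$ be its vertex Cheeger constant. We prove that for $k\geq 14$ the condition $h\geq k-1$ guarantees a $k$--regular spanning tree of $\Gamma$, and that the constant $k-1$ is optimal. For every $k\geq 3$ the optimal constant lies between $k-1$ and $k-1+1/(k-2)$. We also prove that $\Gamma$ has a bi-infinite Hamiltonian path whenever $h\geq 5/2$. Along the way we show that a one-ended locally finite graph with a spanning forest of minimum degree $\max(k+1,4)$ has a $k$--regular spanning tree. This bound is optimal for every $k\geq 2$.
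\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is how far a transitive translation-like action of a free group has to move points. Translation-like actions are Whyte's geometric substitute for subgroups.

\begin{defn}[Whyte, \cite{W}]
A right action $*$ of a group $H$ on a metric space $(X,d)$ is \emph{translation-like} if it is free and $\sup_x d(x,x*g)<\infty$ for each $g\in H$.
\end{defn}

When $H$ is the free group $\F_m$ of rank $m\geq 1$, we call the largest of these suprema over the free generators the \emph{displacement} of the action. A connected graph carries a transitive translation-like action of $\F_m$ of displacement one exactly when it has a $2m$--regular spanning tree. For $m=1$ such a tree is a bi-infinite Hamiltonian path.

Whyte \cite{W} showed that $\F_2$ acts translation-like on every finitely generated non-amenable group. Seward made this action transitive and solved the geometric form of Burnside's Problem. In terms of spanning trees his result reads as follows.

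\begin{thm}[Seward, {\cite[Theorems 1.5 and 1.8]{S}}]\label{SEWARD}
Let $G$ be finitely generated and infinite, and let $k\geq 3$. Some Cayley graph of $G$ has a bi-infinite Hamiltonian path if and only if $G$ has finitely many ends. Some Cayley graph of $G$ has a $k$--regular spanning tree if and only if $G$ is non-amenable.
\end{thm}

The proof replaces a given generating set by a ball of large radius. Seward showed that some replacement is needed for $\Z*\Z_3$, and asked what happens in an arbitrary Cayley graph of a group with finitely many ends \cite[Sections 4 and 5]{S}. For Hamiltonian paths, Carrasco-Vargas \cite{CV} reduced the radius to $3$, and radius $2$ suffices for $2$--connected one-ended graphs by a theorem of Thomassen \cite{T}.

The closest earlier result inside a fixed graph involves the (vertex) \emph{Cheeger constant}
$$h(\Gamma)=\inf\{|\partial F|/|F| : F\subseteq \V(\Gamma)\text{ finite and non-empty}\},$$
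where $\partial F$ is the set of vertices outside $F$ with a neighbor in $F$. A Cayley graph has $h>0$ precisely when the group is non-amenable. Benjamini and Schramm \cite{BS} proved that if $h(\Gamma)\geq n$ for an integer $n\geq 1$, then $\Gamma$ has a spanning forest in which each tree has one vertex of degree $n$ and all others of degree $n+2$. This leads to regular spanning forests, but it gives no connectivity, and so no transitive action.

Our main theorem produces Seward's trees in the given Cayley graph.

\begin{thm}\label{MAIN}
Let $\Gamma$ be any Cayley graph of a finitely generated one-ended group $G$. Then $\Gamma$ has a $k$--regular spanning tree in each of the following cases:
\begin{enumerate}
\item[\rm (i)] $k=2$ and $h(\Gamma)\geq 5/2$;
\item[\rm (ii)] $k\geq 3$ and $h(\Gamma)\geq k-1+\frac{1}{k-2}$;
\item[\rm (iii)] $k\geq 14$ and $h(\Gamma)\geq k-1$.
\end{enumerate}
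If $G$ is torsion-free, then {\rm (iii)} holds for all $k\geq 7$.
\end{thm}

The $k$--regular tree has Cheeger constant $k-2$, so $h(\Gamma)\geq k-2$ is necessary. Thus when $h=h(\Gamma)\geq 13$, regular spanning trees exist in every degree $2\leq k\leq h+1$ and in no degree $k>h+2$. One might expect the necessary bound $k-2$ to be the true threshold for graphs as homogeneous as these. It is not.

\begin{thm}\label{SHARP}
For every $k\geq 3$ and $\epsilon>0$ there is a Cayley graph $\Gamma$ of a one-ended group with $h(\Gamma)>k-1-\epsilon$ which has no spanning forest of minimum degree at least $k$.
\end{thm}

So the threshold is exactly $k-1$ for $k\geq 14$. For $3\leq k\leq 13$ we determine it only up to an error of $1/(k-2)$, and we do not claim that $5/2$ is optimal.

The first two clauses of Theorem \ref{MAIN} come from a statement about graphs which requires neither symmetry nor bounded degree.

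\begin{thm}\label{GRAPHS}
Set $\alpha_2=5/2$ and $\alpha_k=k-1+1/(k-2)$ for $k\geq 3$. Let $\Gamma$ be a one-ended locally finite graph with $|\partial F|>\alpha_k|F|$ for all finite non-empty $F$. Then $\Gamma$ has a $k$--regular spanning tree.
\end{thm}

The case $k=2$ may be compared with the theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov \cite{D} that finite expanders with a large enough expansion constant are Hamiltonian. Our methods are different. They also determine exactly how much degree is lost in passing from a spanning forest to a regular spanning tree.

\begin{thm}\label{FORESTS}
Let $k\geq 2$. A one-ended locally finite graph having a spanning forest of minimum degree at least $\max(k+1,4)$ has a $k$--regular spanning tree. For no $k$ can $\max(k+1,4)$ be replaced by a smaller integer.
\end{thm}

A translation-like action of $\F_n$ of displacement one gives a $2n$--regular spanning forest, so we obtain the following.

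\begin{cor}
If $\F_n$ acts translation-like with displacement one on a one-ended locally finite graph, then for $1\leq m<n$ the group $\F_m$ does so transitively. In particular, a Cayley graph of a one-ended group has a bi-infinite Hamiltonian path whenever two of the generators freely generate a copy of $\F_2$.
\end{cor}

Free groups show that the hypothesis on ends cannot be removed from these results. Without it we still obtain an explicit form of the second half of Theorem \ref{SEWARD}. Write $\Gamma^r$ for the graph on $\V(\Gamma)$ joining distinct vertices at distance at most $r$.

\begin{thm}\label{POWERS}
Let $\Gamma$ be any Cayley graph of a finitely generated non-amenable group, let $h=h(\Gamma)$, and let $k\geq 3$.
\begin{enumerate}
\item[\rm (i)] If $h\geq k-1$, then $\Gamma$ has a spanning tree of minimum degree at least $k$, and $\Gamma^2$ has a $k$--regular spanning tree.
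\item[\rm (ii)] $\Gamma^r$ has a $k$--regular spanning tree for $r=2\lceil \log k/\log(1+h)\rceil$. If $\Gamma$ is one-ended, then $r=\lceil \log(k+1)/\log(1+h)\rceil$ suffices.
\end{enumerate}
\end{thm}

The first assertion of (i) is sharp for every $k\geq 3$ by Theorem \ref{SHARP}. As for (ii), the standard Cayley graph of a free group has $1+h(\Gamma^r)=(1+h)^r$, and so it requires $r\geq \log(k-1)/\log(1+h)$.

Section \ref{SEC PRELIM} fixes notation. In Section \ref{SEC FLEX} we use expansion to build spanning forests in which the vertices of smallest degree are well spread out. We turn these forests into Hamiltonian paths in Section \ref{SEC HAM} and into regular spanning trees of higher degree in Section \ref{SEC SPAN}. Section \ref{SEC CAY} uses the group structure to prove Theorems \ref{MAIN} and \ref{POWERS}. Section \ref{SEC EX} contains the examples for Theorems \ref{SHARP} and \ref{FORESTS}.

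\section{Preliminaries}\label{SEC PRELIM}

Throughout, $\Gamma$ is a connected, infinite, locally finite simple graph. It is \emph{one-ended} if $\Gamma-K$ has exactly one infinite component for every finite $K\subseteq\V(\Gamma)$. That component then contains all but finitely many vertices. Generating sets $S$ are finite, symmetric, and omit the identity, and $\Cay(G;S)$ has the edges $\{g,gs\}$ for $g\in G$ and $s\in S$.

We write $N[F]=F\cup\partial F$ and $N[v]=N[\{v\}]$. The function $|N[F]|$ is submodular:
$$|N[X\cup Y]|+|N[X\cap Y]|\leq |N[X]|+|N[Y]|.$$
If $|N[F]|\geq k|F|$ for an integer $k$ and all finite $F$, then Hall's theorem gives pairwise disjoint $k$--element sets $c(v)\subseteq N[v]$, $v\in\V(\Gamma)$. We will also use Tutte's theorem \cite{Tu}: a finite graph has a perfect matching if deleting any set $X$ of vertices leaves at most $|X|$ components of odd order.

Let $\Phi$ be a spanning forest of $\Gamma$. A set $K$ is \emph{convex} in $\Phi$ if its intersection with each component of $\Phi$ is connected or empty. Every finite set lies in a finite convex set. If $K$ is convex and $x\notin K$, then at most one $\Phi$--neighbor of $x$ is within $\Phi$--distance one of $K$. Moreover, each component of $\Phi-K$ is joined to $K$ by at most one edge of $\Phi$.

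\section{Flexible spanning forests}\label{SEC FLEX}

A $k$--regular spanning subgraph of a forest must use every edge at a vertex of degree $k$. The following definition limits how many such forced edges can meet.

\begin{defn}
Let $k\geq 3$ and $j\geq 0$. In a forest of minimum degree at least $k$, call a vertex \emph{tight} if its degree is exactly $k$. A spanning forest of $\Gamma$ is \emph{$(k,j)$--flexible} if its minimum degree is at least $k$, none of its edges joins two tight vertices, and every vertex has at most $j$ tight neighbors in the forest.
\end{defn}

As in Lov\'asz's treatment of Hall's condition with surplus \cite{L}, we look for forests in a bipartite graph. For finite $U\subseteq\V(\Gamma)$, let $B_U$ have a copy of $U$ on the left, a copy of $N[U]$ on the right, and the edges $(u,w)$ with $w\in N[u]$.

\begin{lem}\label{BIPARTITE}
Suppose that for each finite $U$ there is a forest $\Xi\subseteq B_U$ in which every $u\in U$ has degree at least $k+1$ on the left, and every right vertex $w$ has at most $j$ neighbors $u\neq w$ of degree exactly $k+1$. Then $\Gamma$ has a $(k,j)$--flexible spanning forest.
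\end{lem}

\begin{proof}
Add the missing edges $(u,u)$ to $\Xi$ one at a time. Each time, delete another edge at the left vertex $u$, choosing it on the new cycle if a cycle has appeared. We end with a forest which has the same left degrees and contains every $(u,u)$. Contracting these edges gives a forest $\Phi_U\subseteq\Gamma$. Direct the edge coming from $(u,w)$ from $u$ to $w$. Then $u\in U$ has out-degree $\deg_\Xi(u)-1\geq k$.

If $u\in U$ has degree $k$ in $\Phi_U$, then $\deg_\Xi(u)=k+1$ and all edges at $u$ come from edges $(u,w)$ of $\Xi$ with $w\neq u$. So no two such vertices are adjacent in $\Phi_U$, and no vertex is adjacent to more than $j$ of them. Now let $U$ run through an exhaustion of $\V(\Gamma)$ and pass to a subsequence along which $\Phi_U$ converges edge by edge. By local finiteness the limit is $(k,j)$--flexible.
\end{proof}

The next proof uses the familiar fact that a fractional assignment can be supported on a forest, as in \cite{LST}.

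\begin{prop}\label{FLEX}
If $|\partial F|>\bigl(k-1+\frac1{j+1}\bigr)|F|$ for all finite non-empty $F$, then $\Gamma$ has a $(k,j)$--flexible spanning forest.
\end{prop}

\begin{proof}
Fix a finite $U$. There is $\beta>1/(j+1)$ with $|N[F]|\geq(k+\beta)|F|$ for all $F\subseteq U$. By the max-flow min-cut theorem there are non-negative weights on the edges of $B_U$ which sum to $k+\beta$ at each left vertex and to at most $1$ at each right vertex. Choose them with minimal support $\Xi$. On a cycle of $\Xi$ we could alternately add and subtract a constant and shrink the support, so $\Xi$ is a forest.

All weights are at most $1$. Hence every left degree is at least $k+1$, and all edges at a left vertex of degree $k+1$ have weight at least $\beta$. A right vertex meets at most $j$ edges of weight at least $\beta$. Apply Lemma \ref{BIPARTITE}.
\end{proof}

\section{Hamiltonian paths}\label{SEC HAM}

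\begin{thm}\label{HAM}
If $\Gamma$ is one-ended and has a $(3,1)$--flexible spanning forest, then $\Gamma$ has a bi-infinite Hamiltonian path.
\end{thm}

We will grow a finite system of disjoint paths. The difficulty is that a connection between two of them may cut off a third from infinity, as happens in planar graphs. We therefore allow the connection to run along other paths of the system, and we find a suitable route with Tutte's theorem.

Fix a $(3,1)$--flexible spanning forest $\Phi$. Call a finite set $K$ \emph{closed} if it is convex in $\Phi$ and no tight vertex outside $K$ has a $\Phi$--neighbor in $K$. Every finite set lies in a closed one: make it convex and then add its tight $\Phi$--neighbors. If $K$ is closed, we call the components of $\Phi-K$ \emph{pieces}. Each piece is a tree of minimum degree at least $3$.

A \emph{stage} is a pair $(K,P)$, where $K$ is closed and $P\subseteq\Gamma$ is a finite forest without isolated vertices, such that:
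\begin{enumerate}
\item[(a)] every vertex of $K$ has degree $2$ in $P$;
\item[(b)] every edge of $P$ meets $K$, and those with an endpoint outside $K$ belong to $\Phi$.
\end{enumerate}
The components of $P$ are then paths whose inner vertices lie in $K$ and whose endpoints lie outside $K$. We call these endpoints \emph{tips}, and we call the two tips of one path \emph{partners}. Distinct tips lie in distinct pieces, and we write $T_p$ for the piece containing the tip $p$. A stage $(K',P')$ \emph{extends} $(K,P)$ if $K\subseteq K'$ and $P\subseteq P'$.

\begin{lem}\label{COMPLETE}
Let $(K,P)$ be a stage and let $Q$ be a finite, possibly empty, subgraph of $\Gamma-K$. Assume that $P\cup Q$ is a forest in which every vertex of $Q$ has degree $2$. Assume also that whenever $Q$ meets a piece $T$, the set $\V(Q)\cap\V(T)$ is connected in $T$ and contains the tip in $T$ if there is one. Then for each finite $Z\subseteq\V(\Gamma)$ there is a stage $(K',P')$ with $K\cup Z\subseteq K'$ and $P\cup Q\subseteq P'$.
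\end{lem}

\begin{proof}
If a piece $T$ meets $Q$, root each component of $T-\V(Q)$ at its unique vertex which is adjacent in $T$ to $\V(Q)$. If $T$ misses $Q$, root it at its tip, or anywhere if it has no tip. In these rooted trees every vertex has at least two children. Working outward from the roots, join each vertex to one or two of its children so that its degree, counting edges of $P$, becomes $2$.

The new edges form a forest, each component of which contains at most one vertex of $P\cup Q$. Together with $P\cup Q$ they therefore form a $2$--regular spanning forest $D$. Let $K'$ be a closed set containing $K\cup Z\cup\V(Q)$, and let $P'$ consist of the edges of $D$ meeting $K'$. Edges of $D$ not in $\Phi$ have both endpoints in $K'$, so $(K',P')$ is a stage.
\end{proof}

The \emph{link graph} $L$ of a stage has the tips as vertices. Distinct tips $p$ and $q$ are adjacent in $L$ if some path in $\Gamma-K$ runs from $T_p$ to $T_q$ with all of its inner vertices in pieces without tips.

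\begin{lem}\label{PUSH}
Every stage has an extension whose link graph $L$ has the following property: $L-X$ has at most $|X|+1$ components for every set $X$ of tips.
\end{lem}

\begin{proof}
Let $(K,P)$ have $m>0$ tips, and fix $n$ with $2^n>m^4$. Root each $T_p$ at $p$, which is not tight. Define a \emph{step} from a non-tight vertex $x$ of $T_p$ as follows. If $x$ has a tight child, which is then unique, move to it and on to one of its two children. Otherwise move to any child of $x$. There are at least two steps from $x$, and each ends at a non-tight vertex. So the set $A_p$ of vertices reached from $p$ in $n$ steps has at least $2^n$ elements.

Let $K^+$ consist of $K$ and the non-final vertices of all the $n$--step paths from all tips. The components of $\Phi-K^+$ are infinite, so $\Gamma-K^+$ is connected because $\Gamma$ is one-ended. Contract each of these components to a node and let $\Theta$ be a spanning tree of the resulting graph. Each $a\in A_p$ together with its descendants is one node, which we also call $a$.

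Choose $p'\in A_p$ uniformly and independently for all tips $p$. Given four distinct tips, the probability that the fourth chosen node is the median in $\Theta$ of the first three is at most $2^{-n}$. We can thus fix a choice in which no chosen node is the median of three others. Let $\Theta_0$ be the smallest subtree of $\Theta$ containing the chosen nodes. Each chosen node has degree at most $2$ in $\Theta_0$. Hence deleting a set $X$ of chosen nodes from $\Theta_0$ leaves at most $|X|+1$ components.

Now add to $P$ the $\Phi$--path from $p$ to $p'$ for each tip $p$, and add the non-final vertices of these paths to $K$. By the definition of a step the new set is closed, so we have a stage. Its pieces with tips are exactly the chosen nodes, and every other node lies in a piece without a tip. So two chosen nodes which are joined in $\Theta_0$ by a path containing no other chosen node are adjacent in the new link graph. The lemma follows.
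\end{proof}

\begin{lem}\label{MERGE}
If $(K,P)$ is a stage and $u,v\in K$, then in some extension $u$ and $v$ lie on the same path.
\end{lem}

\begin{proof}
We may assume that $L$ is as in Lemma \ref{PUSH} and that $u$ and $v$ lie on different paths $P_u$ and $P_v$. Let $M$ be the matching which joins the two tips of each of the other paths. Form $L'$ from $L\cup M$ by identifying the tips of $P_u$ to one vertex $a$ and the tips of $P_v$ to one vertex $b$. Then $L'$ has even order and $M$ covers all of its vertices except $a$ and $b$.

We check Tutte's condition for $L'$. Let $X\subseteq\V(L')$ and put $t=|X\cap\{a,b\}|$. If $t=0$, then $L'-X$ has at most $|X|+1$ components, and by parity at most $|X|$ of them are odd. Suppose $t\geq 1$. Each odd component contains $a$, or $b$, or a tip matched by $M$ into $X$. So there are at most $(2-t)+(|X|-t)\leq|X|$ odd components.

Thus $L'$ has a perfect matching, and its symmetric difference with $M$ contains an alternating path from $a$ to $b$. This gives distinct tips
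$$q_0,\ p_1,\ q_1,\ \ldots,\ p_{r-1},\ q_{r-1},\ p_r,$$
where $q_0$ is a tip of $P_u$, $p_r$ is a tip of $P_v$, $p_iq_i\in M$ for $1\leq i<r$, and $q_{i-1}p_i\in L$ for $1\leq i\leq r$. Take such a sequence with $r$ least.

For each $i$ choose a chain of distinct pieces from $T_{q_{i-1}}$ to $T_{p_i}$ in which consecutive pieces are joined by an edge of $\Gamma$ and the inner pieces have no tips. If chains $i<i'$ shared a piece, then $q_{i-1}p_{i'}\in L$, contrary to the minimality of $r$. So the chains are disjoint. Let $Q_i$ be a path from $q_{i-1}$ to $p_i$ which crosses each piece of the $i$th chain along a single $\Phi$--path. The $Q_i$ join $r+1$ distinct components of $P$, including $P_u$ and $P_v$, into one path. Apply Lemma \ref{COMPLETE} with $Q=\bigcup Q_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HAM}]
List the vertices as $v_0,v_1,\ldots$ and begin with the empty stage. Lemma \ref{COMPLETE} with $Q$ empty and Lemma \ref{MERGE} give an increasing sequence of stages $(K_n,P_n)$ in which $v_0,\ldots,v_n$ belong to $K_n$ and lie on one path of $P_n$. The union of the $P_n$ is spanning, connected, and $2$--regular.
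\end{proof}

\section{Regular spanning trees of graphs}\label{SEC SPAN}

Trees of degree at least three can branch, and this makes the connections easier to arrange.

\begin{thm}\label{TREE}
Let $k\geq 3$. If $\Gamma$ is one-ended and has a $(k,k-3)$--flexible spanning forest, then $\Gamma$ has a $k$--regular spanning tree.
\end{thm}

\begin{proof}
Call $(\Psi,K)$ \emph{admissible} if $\Psi$ is a spanning forest of minimum degree at least $k$, $K$ is a finite set of tight vertices of $\Psi$, every vertex outside $K$ has at most $k-2$ tight neighbors in $\Psi$, and all but finitely many have at most $k-3$. The given forest is admissible with $K=\varnothing$.

We claim that for any admissible $(\Psi,K)$ and any vertices $u,v$, there is an admissible $(\Psi'',K')$ such that $K\subseteq K'$, the forests $\Psi$ and $\Psi''$ have the same edges at $K$, and $u$ and $v$ are joined by a path of $\Psi''$ inside $K'$. Granting this, apply the claim to all pairs $u,v$ in turn. The edges at each vertex eventually stop changing, and the limit is a $k$--regular spanning tree.

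Every component of $\Psi$ is infinite, and so it meets the infinite component of $\Gamma-K$. Hence $\Psi\cup(\Gamma-K)$ is connected. Extend $\Psi$ to a spanning tree of this graph, let $Q$ be the path from $u$ to $v$ in that tree, and put $\Psi'=\Psi\cup Q$. This is a forest with no new edges at $K$ and no new tight vertices. Call an edge of $\Psi'$ \emph{forced} if it lies on $Q$ or has an endpoint which is tight in $\Psi'$.

We next select a $k$--regular spanning subgraph $D\subseteq\Psi'$ containing all forced edges. Root the components of $\Psi'$, taking $u$ as one of the roots, and work outward. When we reach a vertex $x$, only the edge to its parent has been decided. If $x$ is tight, that edge was forced, and we select all edges at $x$. Suppose $x$ is not tight, so that $x\notin K$ and $x$ has at least $k$ children. If $x$ is on $Q$, it meets at most $k$ forced edges, and these include its parent edge if it has one. If $x$ is not on $Q$, the forced edges and the parent edge number at most $k-1$. In both cases we can select edges to children, including all forced ones, so that $x$ has degree $k$.

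Let $K'$ be a finite set which is convex in $\Psi'$ and contains $K$, $\V(Q)$, and all vertices with more than $k-3$ tight neighbors in $\Psi$. Obtain $\Psi''$ from $\Psi'$ by deleting the edges which meet $K'$ and are not in $D$. Since $D\subseteq\Psi''$, the minimum degree is still at least $k$, and $Q$ and the edges at $K$ survive. All vertices of $K'$ are now tight. Any vertex which has become tight is within $\Psi'$--distance one of $K'$. By convexity a vertex outside $K'$ has at most one such neighbor, and only finitely many vertices have one at all. So $(\Psi'',K')$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GRAPHS} and of the first assertion of Theorem \ref{FORESTS}]
Under the hypothesis of Theorem \ref{GRAPHS}, Proposition \ref{FLEX} gives a $(3,1)$--flexible spanning forest if $k=2$ and a $(k,k-3)$--flexible one if $k\geq 3$. A spanning forest of minimum degree at least $\max(k+1,4)$ is also flexible in this sense, as it has no tight vertices. Apply Theorem \ref{HAM} or Theorem \ref{TREE}.
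\end{proof}

\section{Regular spanning trees of Cayley graphs}\label{SEC CAY}

In this section $\Gamma=\Cay(G;S)$ with $G$ infinite. We will use homogeneity in place of the extra expansion $1/(j+1)$ in Proposition \ref{FLEX}. The first ingredient is the method of atoms, in the form used by Hamidoune \cite{H}.

\begin{lem}\label{ATOM}
Let $\lambda\leq 1+h(\Gamma)$ be rational and put $\sigma(F)=|N[F]|-\lambda|F|$. The minimum $s$ of $\sigma$ over finite non-empty sets is attained at a finite subgroup $H$. Moreover, writing $a(t)=|S\cap tH|$, we have
$$a(t)+a(t^{-1})\leq s\qquad\text{for all } t\in S-H.$$
In particular $s\geq 2$.
\end{lem}

\begin{proof}
The function $\sigma$ is non-negative, submodular, and invariant under left translation, and its values lie in a discrete set. Let $H$ be a minimizer of least size, translated so that $1\in H$. For $g\in H$ the set $H\cap gH$ is non-empty and $\sigma(H\cap gH)+\sigma(H\cup gH)\leq 2s$. So $H\cap gH$ is a minimizer and $gH=H$. Thus $H$ is a subgroup.

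Let $t\in S-H$; such a $t$ exists because $G$ is infinite. The set $N[H]\cap N[tH]$ contains the disjoint non-empty sets $S\cap tH$ and $tS\cap H$, of sizes $a(t)$ and $a(t^{-1})$. Therefore $s\leq\sigma(H\cup tH)\leq 2s-a(t)-a(t^{-1})$.
\end{proof}

The second ingredient is the rounding theorem of Bansal, Khandekar, and Nagarajan for arborescences of bounded degree. We need it in a slightly different form, so we include their argument, adapted to our setting.

Let $U\subseteq\V(\Gamma)$ be finite, let $c(u)$, $u\in U$, be pairwise disjoint sets of vertices, and put $c(X)=\bigcup_{u\in X}c(u)$. Let $E\subseteq U\times\V(\Gamma)$ be a finite set of \emph{arcs}. For $X\subseteq U$ and $w\in\V(\Gamma)$ set
$$\delta(X)=\{(u,w')\in E: u\in X,\ w'\notin c(X)\},\qquad E_w=\{(u,w)\in E:u\neq w\}.$$
For a function $x$ on arcs, $x(A)$ denotes its sum over $A$.

\begin{lem}[cf.\ \cite{BKN}]\label{ROUND}
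Suppose that some $x\colon E\to[0,1]$ satisfies $x(\delta(X))\geq 1$ for all non-empty $X\subseteq U$ and $x(E_w)\leq b$ for all $w$. Then there is $I\subseteq E$ which meets $\delta(X)$ for all non-empty $X\subseteq U$ and satisfies $|I\cap E_w|<b+3$ for all $w$.
\end{lem}

\begin{proof}
Consider triples $(I,J,W)$, where $I,J\subseteq E$ are disjoint and $W$ is a finite set of vertices. Let $\mathcal X$ be the family of non-empty $X\subseteq U$ with $I\cap\delta(X)=\varnothing$. We require that $|(I\cup J)\cap E_w|<b+3$ for $w\notin W$, and that the polytope of all $x\in[0,1]^J$ with
$$x(J\cap\delta(X))\geq 1\quad(X\in\mathcal X),\qquad x(J\cap E_w)+|I\cap E_w|\leq b\quad(w\in W)$$
be non-empty. By hypothesis there is such a triple with $I=\varnothing$ and $J=E$. Choose one with $|J|+|W|$ least. If $J=\varnothing$, then $\mathcal X$ is empty and $I$ is as desired.

Suppose $J\neq\varnothing$ and let $x$ be an extreme point of the polytope. Minimality has three consequences. First, $0<x<1$ on $J$, since an arc of weight $0$ could be discarded and an arc of weight $1$ moved to $I$. Second, each arc of $J$ lies in $E_w$ for some $w\in W$, since otherwise it could be moved to $I$. Third, $|(I\cup J)\cap E_w|\geq b+3$ for $w\in W$, since otherwise $w$ could be removed from $W$. So $|J\cap E_w|-x(J\cap E_w)\geq 3$ for $w\in W$, and
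\begin{equation}\label{COUNT}
|J|\geq x(J)+3|W|.
\end{equation}

Call $X\in\mathcal X$ \emph{critical} if $x(J\cap\delta(X))=1$, and let $\chi_X$ be the indicator vector of $J\cap\delta(X)$. If $X,Y\in\mathcal X$ intersect, then $X\cap Y$ and $X\cup Y$ lie in $\mathcal X$ and $\chi_{X\cap Y}+\chi_{X\cup Y}\leq\chi_X+\chi_Y$. If $X$ and $Y$ are also critical, then so are $X\cap Y$ and $X\cup Y$, and equality holds because $x>0$. It follows that the vectors of a maximal laminar family of critical sets span those of all critical sets. (A counterexample $X$ crossing the fewest members would cross some member $Y$, and $X\cap Y$ and $X\cup Y$ would cross fewer.) Pass to a subfamily $\mathcal L$ whose vectors are a basis of this span. Since $x$ is extreme, $|J|\leq|\mathcal L|+|W|$.

Put $W(X)=W\cap c(X)$. If $Y\subsetneq X$ are members of $\mathcal L$, then $W(Y)\neq W(X)$. For otherwise, as all arcs of $J$ end in $W$, we would have $\chi_Y\leq\chi_X$, and criticality would give $\chi_Y=\chi_X$. So the members with $W(X)=\varnothing$ are pairwise disjoint, and there are at most $x(J)$ of them. For the other members the sets $W(X)$ are distinct and form a laminar family of non-empty subsets of $W\neq\varnothing$, so there are at most $2|W|-1$ of them. Thus $|J|\leq x(J)+3|W|-1$, contradicting \eqref{COUNT}.
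\end{proof}

\begin{prop}\label{CAYFLEX}
Let $k\geq 3$ and suppose that $h(\Cay(G;S))\geq k-1$. Then $\Cay(G;S)$ has a $(k,j)$--flexible spanning forest for some integer $j<k/2+5$. If $G$ is torsion-free, one can take $j=4$.
\end{prop}

\begin{proof}
Take $\sigma$, $s$, $H$, and $a$ from Lemma \ref{ATOM} with $\lambda=k$, and set
$$b=\frac{|S|+1-k}{s}.$$
If $G$ is torsion-free, then $H$ is trivial and $b=1$. We show that in general $|S|+1\leq(k/2+1)s$, so that $b<k/2+1$.

The set $N[H]=H\cup HS$ is a union of right cosets of $H$, so $s=q|H|$ for an integer $q\geq 1$. If $q\geq 2$, then $|S|+1\leq|N[H]|=(k+q)|H|\leq(k/2+1)s$. Suppose $q=1$. Then $S-H$ meets exactly $k$ right cosets of $H$. Being symmetric, it also meets exactly $k$ left cosets. By Lemma \ref{ATOM},
$$2k=\sum_{t\in S-H}\Bigl(\frac1{a(t)}+\frac1{a(t^{-1})}\Bigr)\geq\frac{4\,|S-H|}{s}.$$
Hence $|S|+1\leq|S-H|+|H|\leq(k/2+1)s$ in this case too.

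Choose pairwise disjoint $k$--element sets $c(g)\subseteq N[g]$ for $g\in G$, and fix a finite $U\subseteq G$. We use two kinds of arcs starting at $u\in U$:
\begin{enumerate}
\item[(1)] the loop $(u,u)$, with weight $1$, if $u\notin c(u)$;
\item[(2)] the arc $(u,w)$, with weight $1/s$, if $w$ is adjacent to $u$, $w\notin c(u)$, and $u\notin c(w)$.
\end{enumerate}
At least $k-1$ neighbors of $w$ lie in $c(w)$, so $E_w$ has weight at most $b$. Let $X\subseteq U$ be non-empty. If $X\not\subseteq c(X)$, then $\delta(X)$ contains a loop. Suppose $X\subseteq c(X)$. Each of the $\sigma(X)\geq s$ vertices $w\in N[X]-c(X)$ then lies outside $X$ and has a neighbor $u\in X$. Since $u\in c(X)$, we have $u\notin c(w)$, and so $(u,w)\in\delta(X)$. In both cases $\delta(X)$ has weight at least $1$.

Let $I$ be given by Lemma \ref{ROUND}. List $U$ as $u_1,u_2,\ldots$ by successively choosing arcs
$$(u_i,w_i)\in I\cap\delta(U-\{u_1,\ldots,u_{i-1}\}).$$
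Let $\Xi\subseteq B_U$ join $u_i$ to the $k+1$ vertices of $c(u_i)\cup\{w_i\}$. No vertex of $c(u_i)$ is joined to any of $u_1,\ldots,u_{i-1}$. So adding the $u_i$ in order never creates a cycle, and $\Xi$ is a forest. A right vertex $w$ has at most $1+|I\cap E_w|<b+4$ neighbors other than $w$. Now apply Lemma \ref{BIPARTITE} with $j$ the largest integer less than $b+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If $h(\Gamma)\geq\alpha_k$, then Lemma \ref{ATOM} with $\lambda=1+\alpha_k$ shows that $|\partial F|>\alpha_k|F|$ for all finite non-empty $F$. So (i) and (ii) follow from Theorem \ref{GRAPHS}. For (iii), take the forest from Proposition \ref{CAYFLEX}. If $k\geq 14$, then $j<k/2+5\leq k-2$. If $G$ is torsion-free and $k\geq 7$, then $j=4$. Either way $j\leq k-3$, and Theorem \ref{TREE} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{POWERS}]
For (i), extend the forest from Proposition \ref{CAYFLEX} to a spanning tree $T$ of $\Gamma$. Root $T$ and order the children of each vertex. We build a subgraph of $T^2$ by working outward. When we reach $v$, it already has $e$ edges, where $e=0$ for the root and $e\in\{1,2\}$ otherwise. Since $1\leq k-e$ and $v$ has at least $k-e$ children, we can join $v$ to its first $k-e$ children and join each later child to the preceding one. Each child receives one or two edges, so the process continues. The result is a $k$--regular spanning tree.

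For (ii), note that $\Gamma^n$ is again a Cayley graph and that $1+h(\Gamma^n)\geq(1+h)^n$. Apply (i) to $\Gamma^n$ when $(1+h)^n\geq k$. In the one-ended case apply Theorem \ref{MAIN}(ii) when $(1+h)^n\geq k+1$.
\end{proof}

\begin{prob}
Does clause (iii) of Theorem \ref{MAIN} hold for all $k\geq 2$?
\end{prob}

\section{Sharpness}\label{SEC EX}

The obstruction behind Theorem \ref{SHARP} is a finite non-empty independent set $F$ with $|\partial F|\leq(k-1)|F|$. A spanning subgraph of minimum degree at least $k$ has at least $k|F|$ edges meeting $F$. These edges lie on at most $k|F|$ vertices, so they contain a cycle. We must produce such a set in a Cayley graph where no set expands much less.

\begin{proof}[Proof of Theorem \ref{SHARP}]
Put $n=k-1\geq 2$ and choose $m>n+1$ with $n/(m-1)<\epsilon$. Let $H=(\Z/m\Z)^n$, with coordinate subgroups $A_1,\ldots,A_n$, and set
$$G_0=\langle H,t_1,\ldots,t_n\mid t_i^2=1,\ [t_i,A_i]=1\rangle,\qquad S_0=\bigcup_{i=1}^nA_it_i.$$
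Call a coset $gA_i$ a \emph{line of direction $i$}, and call $gt_iA_i$ the \emph{opposite} line. In $\Cay(G_0;S_0)$ every point of a line is adjacent to every point of the opposite line. The group $G_0$ is obtained by amalgamating $H$ with the groups $A_i\times\langle t_i\rangle$ along the $A_i$. By Bass--Serre theory \cite{Se}, the graph with a vertex for each coset $gH$ and an edge for each pair of opposite lines is a tree. Root this tree. In each non-root coset, call the line leading to the parent the \emph{entrance}. In the root coset call any one line the entrance.

Place a unit of mass on each vertex. We will move mass along single edges so that every vertex ends with at least $n+1-n/(m-1)$. Vertices not on an entrance keep their own mass. Each non-root entrance sends its $m$ units to the opposite line. In this way every line which is not an entrance receives $m$ units, and it remains to share these out among its points.

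In a coset with entrance $\ell$, fix a direction $i$ different from that of $\ell$. A line of direction $i$ which meets $\ell$ gives $n+1$ units to its point on $\ell$ and $1-n/(m-1)$ to each of its other $m-1$ points. Every other line except $\ell$ gives one unit to each of its points. A point of $\ell$ gets at least $n+1$ units. A point off $\ell$ has its own unit and shares from $n$ lines, for a total of at least $n+1-n/(m-1)$.

To obtain one end, let $G\leq G_0\times\Z$ be generated by $S=S_0\times\{\pm1\}$, and let $\Gamma=\Cay(G;S)$. The group $G$ projects onto $G_0$ and contains $(1,2)$, so its index is at most $2$. It is one-ended, since a product of two finitely generated infinite groups is. If $\pi\colon G_0\to\Z/2\Z$ kills $H$ and sends each $t_i$ to $1$, then
$$G=\{(g,z):\pi(g)\equiv z \pmod 2\}.$$
Whenever $w$ sends mass to a neighbor $v$ above, let each $(w,z)\in G$ send the same amount to $(v,z+1)$. Every vertex of $\Gamma$ again ends with at least $n+1-n/(m-1)$. The mass ending in a finite set $F$ started in $N[F]$, so
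$$h(\Gamma)\geq n-\frac{n}{m-1}>k-1-\epsilon.$$

Finally let $F_0=H\cup t_1t_2H$. Then $F_0S_0=\bigcup_iF_0t_i$, and $t_1$ lies in both $F_0t_1$ and $F_0t_2$. Hence $|F_0S_0|\leq n|F_0|-1$. The set $F=F_0\times\{2,4,\ldots,2r\}$ lies in $G$ and is independent, and for large $r$
$$|\partial F|\leq(n|F_0|-1)(r+1)<n|F_0|r=(k-1)|F|.$$
By the remark preceding the proof, $\Gamma$ has no spanning forest of minimum degree at least $k$.
\end{proof}

We turn to the second assertion of Theorem \ref{FORESTS}. For $d\geq 3$ let $\Lambda_d$ be the Cartesian product of the $d$--regular tree with the line $\Z$. It is one-ended, and its copies of the tree, which we call \emph{layers}, form a spanning forest.

Let $k\geq 3$. Add $k+1$ new vertices to $\Lambda_k$. Join each of them to one common vertex $w$ and to $k-1$ vertices of its own, with all of these neighbors in different layers. The layers and the new edges form a spanning forest of minimum degree $k$. A $k$--regular spanning subgraph would have to contain all $k+1$ new edges at $w$, so there is none. The case $k=2$ is harder, and it is settled by our last proposition.

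\begin{prop}\label{NONHAM}
There is a one-ended graph $\Gamma$ of bounded degree, with $h(\Gamma)\geq 2$ and with a spanning forest of minimum degree $3$, which has no bi-infinite Hamiltonian path.
\end{prop}

\begin{proof}
A \emph{hub} is a copy of $\Lambda_5$. To join a vertex to a hub means to join it to one vertex in a layer not used before. To \emph{grow} a vertex $x$ with \emph{terminal} hubs $A_1,\ldots,A_r$ means to do the following:
\begin{enumerate}
\item[(1)] join $x$ to each $A_i$;
\item[(2)] add new hubs $C,Y_1,\ldots,Y_r$ and new vertices $z_i,x_i$ for $1\leq i\leq r$;
\item[(3)] join $z_i$ to $x$, to $x_i$, and to $Y_i$;
\item[(4)] grow each $x_i$ with terminals $A_i,C,Y_i$.
\end{enumerate}
Let $\Gamma$ be the result of growing a vertex $o$ with five terminals. Call $x_iz_i$ the \emph{stem} of $x_i$. Let $\Omega(x)$ consist of $x$ and all vertices added, at any depth, in growing $x$. Apart from the stem of $x$, every edge leaving $\Omega(x)$ ends in a terminal of $x$.

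The layers and the edges from (3) form a spanning forest of minimum degree $3$. To see that $h(\Gamma)\geq 2$, we assign disjoint $3$--element subsets of $N[v]$ to the vertices $v$. Root each layer, and assign to a hub vertex three of its children which were not used for joining. Assign to a grown vertex three of its neighbors in hubs. Assign to $z_i$ itself, $x_i$, and its neighbor in $Y_i$.

Next let $K$ be finite. After deleting $K$, each hub has a unique infinite component, its \emph{main part}. Say that a grown vertex $x$ is \emph{good} if the main parts of its terminals lie in one component of $\Gamma-K$. By (1), all but finitely many $x$ are good. If all the $x_i$ are good, then so is $x$, by way of $C$. So every grown vertex is good, and all main parts lie in one component. This component contains all but finitely many vertices. Thus $\Gamma$ is one-ended.

Suppose that $R$ is a bi-infinite Hamiltonian path. Call $x\neq o$ \emph{blocked} if its stem lies in $R$. Since $z_i$ has degree $3$, the vertex $x_i$ is blocked whenever $xz_i\notin R$. A \emph{crossing} of $x$ is a subpath of $R$ which joins two different terminals of $x$ and has its inner vertices in $\Omega(x)$.

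We claim that blocked vertices have no crossings. Otherwise let $P$ be a shortest crossing of any blocked vertex, say of $x$. The stem uses one of the two edges of $R$ at $x$. So $x$ is not on $P$, and at most one edge $xz_i$ lies in $R$. Hence $P$ has an endpoint in some $A_i$ with $xz_i\notin R$. Starting there, $P$ stays in $\Omega(x_i)\cup\{z_i\}\cup Y_i$ until it first reaches $C$.

Within this initial segment, consider the subpaths which join two different hubs among $A_i,Y_i,C$ and have no inner vertex in these hubs. If there is only one, it runs from $A_i$ to $C$, and it avoids $z_i$ because $z_i$ has an $R$--neighbor in $Y_i$. If there are several, at most one of them contains $z_i$. In either case one of them is a crossing of the blocked vertex $x_i$, and it is shorter than $P$. This proves the claim.

Now take $x=o$. At least three of $x_1,\ldots,x_5$ are blocked. Deleting $o,z_1,\ldots,z_5$ from $R$ leaves two rays and finitely many other vertices. Each $A_i$ is infinite and so meets one of the rays. Hence one ray meets both $A_i$ and $A_{i'}$ for some $i\neq i'$ with $x_i$ blocked. To get from $A_i$ to $A_{i'}$ while avoiding $o$ and $z_i$, it must contain a crossing of $x_i$. This contradicts the claim.
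\end{proof}

This completes the proof of Theorem \ref{FORESTS}. Together with Theorem \ref{GRAPHS}, it also shows that the answer to the following question lies between $2$ and $5/2$.

\begin{prob}
What is the least $\alpha$ such that every one-ended locally finite graph with $h>\alpha$ has a bi-infinite Hamiltonian path?
\end{prob}

\end{document}
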